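# Line arrangements with only triple points: a sharp existence theorem and obstructions over every field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühne, Szemberg and Tutaj-Gasińska constructed arrangements of $2^k-1$ lines with only triple points in characteristic two. We prove that for $k\ge4$ an arrangement of this size with only triple points, of any combinatorial type, exists over a field $K$ if and only if $\operatorname{char}K=2$ and $|K|\ge 2^k$. Over the smallest such field, their construction gives all examples. We also show that no field admits an arrangement of $n\equiv5\pmod 8$ lines with only triple points. Hence the Schönheim bound is not attained for a set of $n$ of positive density. The proofs use no computer calculations.

## 1. Introduction

A *triple arrangement* over a field $K$ is a set of $n\ge3$ lines in $\mathbb P^2_K$ such that every intersection point lies on exactly three of the lines. Its incidence structure is a Steiner triple system. Thus $n\equiv1,3\pmod 6$, each line contains $r$ triple points, and there are $t$ triple points in all, where
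$$n=2r+1,\qquad t=\frac{n(n-1)}6=\frac{r(2r+1)}3 .$$

In characteristic two, we call a triple arrangement *binary* if the equations of its lines can be scaled so that, together with $0$, they form an additive group. Equivalently, $n=2^k-1$ and the arrangement is dual to a linear image of $\mathbb P^{k-1}(\mathbb F_2)$ in the plane.

### Previous results

* Kühne, Szemberg and Tutaj-Gasińska [KST, Theorem A] proved that binary arrangements of $2^k-1$ lines exist for all $k\ge 3$ over large enough fields of characteristic two. By computer they determined the realizable Steiner triple systems of order at most $15$ (order $13$ is due to Limbos), and they found an example with $19$ lines over $\mathbb F_{11}$. For orders $19$ and $21$ they examined only the systems with at least $9$ and $7$ automorphisms, respectively.
* Roulleau [R] used the cuspidal cubic to realize $2^k-1$ lines over $\mathbb F_{2^k}$ and $3^k$ lines over $\mathbb F_{3^k}$.
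* Golla [G] used four-manifold topology to prove that a *complex* triple arrangement has $n\equiv1,3,9,19\pmod{24}$.

In positive characteristic I know of no earlier result that excludes any $n\equiv1,3\pmod6$ with $n>15$.

### New results

The first theorem turns Theorem A of [KST] into an equivalence and classifies the extremal case.

**Theorem 1.** *Let $k\ge4$ and let $K$ be a field. A triple arrangement of $2^k-1$ lines exists over $K$ if and only if $\operatorname{char}K=2$ and $|K|\ge2^k$. If $|K|=2^k$, every such arrangement is binary.*

The existence statement is essentially Roulleau's. Necessity and the classification are new, and they assume nothing about the combinatorial type. For arrangements already known to be binary, the bound on $|K|$ also follows from the bound on $2$-scattered subspaces in [CMPZ].

Theorem 1 follows from two results that apply to all $n$.

**Theorem 2.** *Suppose that a triple arrangement of $n$ lines exists over $K$.*

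1. *If $\operatorname{char}K\ne2$, then $n\equiv1$ or $3\pmod 8$.*
2. *If $\operatorname{char}K=2$, then $n\equiv1$, $3$ or $7\pmod 8$. If moreover $n<25$, then the arrangement is binary or $n=9$.*

Neither list of residues modulo $8$ can be shortened. This is shown by the dual Hesse arrangement, three concurrent lines, and the Fano plane.

**Theorem 3.** *Let $q\ge8$ be a power of $2$. A triple arrangement over $\mathbb F_q$ has at most $q-1$ lines. If it has exactly $q-1$ lines, it is binary.*

As in [KST], let $T_3(s)$ be the largest number of triple points of $s$ lines over any field, and let $U_3(s)$ be Schönheim's upper bound. For $s\equiv1,3\pmod6$ we have $U_3(s)=s(s-1)/6$, and only triple arrangements attain this value. Theorem 2 and the known examples therefore give the following.

**Corollary 4.**

1. *$T_3(s)<U_3(s)$ for every $s\equiv13,21\pmod{24}$. In particular, no Steiner triple system of order $21$ is realizable over any field.*
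2. *No Steiner triple system of order $19$ is realizable in characteristic two.*
3. *The sizes below $25$ of triple arrangements are exactly $3,7,9,15,19$.*

I do not classify triple arrangements over arbitrary fields of characteristic two. Nor do I settle Urzúa's question whether a complex triple arrangement can have more than nine lines.

In Sections 2 and 3 we extend scalars and assume that $K$ is algebraically closed. Being binary is unaffected by this. Indeed, once one equation is fixed over the original field, the relations $L_a+L_b+L_c=0$ determine the other scalings within that field.

## 2. Characteristic different from two

We prove a more general statement, which over $\mathbb C$ is Golla's congruence [G]. The parity argument is modelled on Mumford's treatment of theta characteristics [M].

**Theorem 5.** *Let $\operatorname{char}K\neq2$. Suppose that every intersection point $p$ of an arrangement of $n\geq 3$ lines has odd multiplicity $m_p$. Then $n$ is odd and*
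$$\sum_p\frac{m_p^2-1}{8}\equiv\frac{n^2-1}{8}\pmod2 .$$

*Proof.* Write $m_p=2k_p+1$. Counting along any line $L$ gives $n=2r+1$, where $r=\sum_{p\in L}k_p$.

Choose affine coordinates so that no intersection point is at infinity and no line is vertical. The lines are then $L_a:\ y=y_a(x)$ for $1\le a\le n$, and their slopes $s_a$ are distinct. We have
$$D_a:=\prod_{b\ne a}(y_a-y_b)=c_ag_a^2,\qquad g_a=\prod_{p\in L_a}(x-x_p)^{k_p},$$
with $c_a\in K^*$ and $\deg g_a=r$.

For $h\in K(x)$, let $\operatorname{res}h$ be the coefficient of $x^{-1}$ in the expansion of $h$ in $K((1/x))$. Put
$$V=\bigoplus_aK[x]/(D_a),\qquad B(u,v)=\sum_a\operatorname{res}\frac{u_av_a}{D_a}.$$
Then $\dim V=2rn$, and $B$ is a well-defined symmetric bilinear form. It is nondegenerate, because a nonzero $u_a$ of degree $d<2r$ pairs nontrivially with $x^{2r-1-d}$.

*Step 1: three isotropic subspaces.* Let $\Lambda\subset V$ consist of the classes of tuples with $\deg u_a<r$ for all $a$. Let $N\subset V$ consist of those with $g_a\mid u_a$ for all $a$. Division with remainder gives $V=\Lambda\oplus N$. Both summands are totally isotropic: $u_av_a/D_a$ has degree at most $-2$ on $\Lambda$, and it is a polynomial on $N$.

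Consider the restriction map
$$\rho:K[x,y]\to K[x]^n,\qquad f\mapsto \big(f(x,y_a(x))\big)_a,$$
and let $W$ be the image of $\operatorname{im}\rho$ in $V$. The $K[x]$-module $\operatorname{im}\rho$ is spanned by the columns of the Vandermonde matrix $(y_a^i)_{0\le i<n}$. Its determinant has degree $\binom n2=rn$, so $\operatorname{im}\rho$ has codimension $rn$ over $K$. Applying $\rho$ to $\prod_{b\neq a}(y-y_b)$ shows that
$$\bigoplus_aD_aK[x]\subset\operatorname{im}\rho. \tag{1}$$
Hence $\dim W=rn$.

By Lagrange interpolation, $\sum_af(x,y_a)/D_a$ is the coefficient of $y^{n-1}$ in the remainder of $f$ modulo $\prod_a(y-y_a)$. It is therefore a polynomial. Applying this to products $f=f_1f_2$ shows that $W$ is totally isotropic. So $W=W^\perp$.

*Step 2: parity.* Write $u=u_\Lambda+u_N$, and define on $W$ the bilinear form
$$\omega(u,v)=B(u_\Lambda,v_N)=B(u,v_N).$$
We have $\omega(u,v)+\omega(v,u)=B(u,v)=0$. Since $\operatorname{char}K\ne2$, the rank of $\omega$ is even.

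An element $v\in W$ lies in the radical of $\omega$ exactly when $v_N\in W^\perp=W$. So the radical is $(W\cap\Lambda)\oplus(W\cap N)$, and
$$\dim W/(W\cap N)\equiv\dim(W\cap\Lambda)\pmod 2. \tag{2}$$

*Step 3: the two dimensions.* We have $W/(W\cap N)=K[x,y]/I$, where $I$ consists of those $f$ with $g_a\mid f(x,y_a)$ for all $a$. Clearly $\bigcap_p\mathfrak m_p^{k_p}\subset I$. Conversely, suppose $f\in I$ had order $d<k_p$ at $p$. Its lowest homogeneous part at $p$ would be a nonzero binary form of degree $d$ vanishing in $m_p>d$ directions, which is impossible. Thus $I=\bigcap_p\mathfrak m_p^{k_p}$, and
$$\dim W/(W\cap N)=\sum_p\binom{k_p+1}2=\sum_p\frac{m_p^2-1}8 .$$

By (1), $W\cap\Lambda$ is the space of tuples in $\operatorname{im}\rho$ whose entries have degree less than $r$. Every tuple in $\operatorname{im}\rho$ is $\rho(f)$ for a unique $f$ with $\deg_yf<n$. Suppose $f\neq0$, and let $f_d$ be its top homogeneous part. Then $f_d(1,s)$ is a nonzero polynomial of degree less than $n$, so it is nonzero at some $s_a$. Hence $\deg f=\max_a\deg f(x,y_a)$. This identifies $W\cap\Lambda$ with the polynomials of total degree less than $r$, so
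$$\dim(W\cap\Lambda)=\binom{r+1}2=\frac{n^2-1}8 .$$
Now (2) is the assertion. ∎

**Proof of Theorem 2(1).** By Theorem 5, the integer
$$t-\frac{n^2-1}8=\frac{(n-1)(n-3)}{24}$$
is even. So $16$ divides $(n-1)(n-3)$. One of the two factors is $2$ modulo $4$, so the other is divisible by $8$. ∎

## 3. Characteristic two

The Fano plane shows that Theorem 5 fails in characteristic two. Here we use the Frobenius map instead.

Let $\operatorname{char}K=2$. Three concurrent lines form a binary arrangement, so we fix a triple arrangement with $n\ge7$. Write its lines as $L_a=l_a\cdot\mathbf x$, where $\mathbf x=(x_1,x_2,x_3)$ and $l_a=(l_{a1},l_{a2},l_{a3})$. Put $F=\prod_aL_a$, and let $Z$ be the reduced set of triple points. For a vector $v$, let $v^{[e]}$ denote its entrywise $e$-th power.

The other lines meet $L_a$ in pairs. So on $L_a$ we have
$$F/L_a=g_a^2,$$
where $g_a$ is a form of degree $r$ on $L_a$ with simple zeros at $Z\cap L_a$. We repeatedly use the fact that a form of degree less than $n$ vanishing on all the lines is zero.

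### 3.1 The square root of the gradient

**Lemma 6.** *There are forms $P_1,P_2,P_3$ of degree $r$ with $\partial_iF=P_i^2$. They generate the ideal sheaf of $Z$. On $L_a$ we have $P_i=\sqrt{l_{ai}}\,g_a$, and*
$$\frac{P_iP_j}{F}=\sum_a\frac{\sqrt{l_{ai}l_{aj}}}{L_a}\qquad(1\le i,j\le3). \tag{3}$$

*Proof.* In characteristic two $\partial_i^2=0$. For $\{i,j,m\}=\{1,2,3\}$ we have
$$\frac{\partial_i\partial_jF}{F}=\sum_{a<b}\frac{l_{ai}l_{bj}+l_{aj}l_{bi}}{L_aL_b}.$$
Group the pairs according to their intersection point. The three pairs from a concurrent triple $\{a,b,c\}$ contribute
$$\frac{x_m\det(l_a,l_b,l_c)}{L_aL_bL_c}=0.$$
So all partial derivatives of $\partial_iF$ vanish, and $\partial_iF$ is a square $P_i^2$.

Since $n$ is odd, Euler's formula gives $F=\sum_i x_iP_i^2$. Hence the common zeros of the $P_i$ are the singular points of $F=0$, namely the points of $Z$.

The $K$-span of the $P_i$ does not depend on the coordinates. Given $p\in Z$, choose coordinates with $p=(0:0:1)$ and $F=x_1x_2(x_1+x_2)U$, where $U(p)\ne0$. Then
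$$P_1\equiv\sqrt{U(p)}\,x_2,\qquad P_2\equiv\sqrt{U(p)}\,x_1\pmod{\mathfrak m_p^2},$$
so the $P_i$ generate $\mathfrak m_p$.

On $L_a$ we have $\partial_iF=l_{ai}g_a^2$, and hence $P_i=\sqrt{l_{ai}}\,g_a$. So $P_iP_j$ and $\sum_a\sqrt{l_{ai}l_{aj}}\,F/L_a$ agree on every line. Their degree is $2r<n$, so they are equal. ∎

Put $\varphi=(P_1,P_2,P_3)$. Fix any one of the three standard affine charts, with coordinates $x,y$, and identify forms with their dehomogenizations. The field $E=K(x,y)$ has basis $1,x,y,xy$ over its subfield of squares $E^2$. The operator $\Delta=\partial_x\partial_y$ extracts the coefficient of $xy$, so it is a nonzero $E^2$-linear functional on $E$. Consequently
$$\langle u,v\rangle=\Delta(uv/F)$$
is a nondegenerate symmetric $E^2$-bilinear form on $E$. Let $\mathcal E$ be the $E^2$-span of $P_1,P_2,P_3$.

**Lemma 7.** *We have $\dim_{E^2}\mathcal E=2$ and $\mathcal E=\mathcal E^\perp$.*

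*Proof.* We have $\Delta(1/L_a)=\Delta(L_a)/L_a^2=0$. By (3), $\mathcal E$ is totally isotropic, so its dimension is at most $2$. At a point of $Z$, two of the $P_i$ are local parameters. Their ratio is not a square, so the dimension is exactly $2$. ∎

The three $P_i$ are therefore dependent over $E^2$. Clearing denominators gives a vector $\chi=(\chi_1,\chi_2,\chi_3)$ of forms of a common degree $e$, with no common factor, such that
$$\chi^{[2]}\cdot\varphi=\chi_1^2P_1+\chi_2^2P_2+\chi_3^2P_3=0. \tag{4}$$

### 3.2 A congruence

**Proposition 8.** $\quad r(r-1)/3\equiv2er\pmod4$.

*Proof.* Let $\mathcal S$ be the kernel of $\chi:\mathcal O^3\to\mathcal O(e)$ on $\mathbb P^2$. It is reflexive on a smooth surface, hence locally free, and it has rank two. The cokernel of $\chi$ has finite support, so $c_1(\mathcal S)=-e$.

The absolute Frobenius $\Phi$ of $\mathbb P^2$ is flat, so $\Phi^*\mathcal S$ is the kernel of $\chi^{[2]}:\mathcal O^3\to\mathcal O(2e)$. By the splitting principle,
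$$c_1(\Phi^*\mathcal S)=-2e,\qquad c_2(\Phi^*\mathcal S)=4c_2(\mathcal S).$$

By (4), $\varphi$ is a section of $(\Phi^*\mathcal S)(r)$. We claim that its zero scheme is $Z$. Let $v_1,v_2\in\mathcal O^3$ be a local basis of $\mathcal S$, and write
$$\varphi=s_1v_1^{[2]}+s_2v_2^{[2]}.$$
The ideal $(s_1,s_2)$ contains the $P_i$. By Lemma 6 it is the unit ideal off $Z$, and at $p\in Z$ it is either $\mathfrak m_p$ or the unit ideal.

Suppose it is the unit ideal at $p\in Z$. After a constant change of basis we may assume $s_1(p)=1$ and $s_2(p)=0$. Then $\varphi(p)=0$ forces $v_1(p)=0$ in $K^3$, so
$$\varphi\equiv s_2v_2^{[2]}\pmod{\mathfrak m_p^2}.$$
The $P_i$ then span at most one dimension of $\mathfrak m_p/\mathfrak m_p^2$, contrary to Lemma 6. This proves the claim.

It follows that
$$t=c_2\big((\Phi^*\mathcal S)(r)\big)=4c_2(\mathcal S)-2er+r^2 .$$
Since $r^2-t=r(r-1)/3$, we are done. ∎

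### 3.3 Recognizing binary arrangements

Call a vector $G=(G_1,G_2,G_3)$ of forms of a common degree *normal* if, for each $a$, its restriction to $L_a$ equals $h_al_a$ for some form $h_a$ on $L_a$.

**Lemma 9.** *A nonzero normal vector has degree at least $r$. If one of degree $r$ exists, the arrangement is binary.*

*Proof.* Let $G\ne0$ be normal of degree $d\le r$. At a point $p\in Z$, the vector $G(p)$ is a multiple of two independent vectors, so it vanishes. Hence $g_a\mid h_a$ for all $a$. Since $d<n$, some $h_a$ is nonzero. Therefore $d=r$, and $h_a=\tau_ag_a$ with constants $\tau_a$ that are not all zero. Comparing restrictions to the lines gives
$$G_i^2=\sum_a\tau_a^2l_{ai}^2\,F/L_a . \tag{5}$$

Let $L_a,L_b,L_c$ meet at $p$. They satisfy a relation $\alpha_aL_a+\alpha_bL_b+\alpha_cL_c=0$, unique up to a scalar, with all coefficients nonzero. In the local coordinates $u=\alpha_aL_a$ and $v=\alpha_bL_b$ we have $F=uv(u+v)U$ with $U(p)\ne0$.

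A square has no $uv$ term. Taking the coefficient of $uv$ in (5) therefore gives
$$\alpha_a\tau_a^2l_{ai}^2+\alpha_b\tau_b^2l_{bi}^2+\alpha_c\tau_c^2l_{ci}^2=0\qquad(i=1,2,3).$$
Taking square roots yields a linear relation among $l_a,l_b,l_c$, which must be a multiple of the given one. Hence
$$(\tau_a^2,\tau_b^2,\tau_c^2)=\lambda_p(\alpha_a,\alpha_b,\alpha_c)\quad\text{for some }\lambda_p\in K .$$

So $\tau_a,\tau_b,\tau_c$ are all zero or all nonzero. Any two lines belong to a concurrent triple, so no $\tau_a$ is zero. The equations $L_a'=\tau_a^2L_a$ satisfy $L_a'+L_b'=L_c'$ for every concurrent triple. Together with $0$ they form an additive group. ∎

We now construct two normal vectors from $\chi$.

**The first** is $\mathbf x\times\chi^{[4]}$, of degree $4e+1$. It is nonzero because $x_1/x_2$ is not a fourth power. Squaring (4) gives $\chi^{[4]}\cdot\nabla F=0$. So on $L_a$ both $\mathbf x$ and $\chi^{[4]}$ are orthogonal to $l_a$, and their cross product is a multiple of $l_a$.

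**The second** comes from differentiating (4). Both $\varphi$ and $\partial_i\varphi$ are orthogonal to $\chi^{[2]}$, whose entries have no common factor. Hence
$$\varphi\times\partial_i\varphi=G_i\,\chi^{[2]}\qquad (i=1,2,3)$$
for forms $G_i$ of degree $2r-1-2e$. Equivalently, with $G=(G_1,G_2,G_3)$,
$$\nabla(P_iP_j)=\chi_m^2\,G\qquad\text{for }\{i,j,m\}=\{1,2,3\}. \tag{6}$$

Some $P_iP_j$ is not a square, so $G\ne0$. Euler's formula gives $\mathbf x\cdot G=0$.

To see that $G$ is normal, take $v\in K^3$ with $l_a\cdot v=0$. On $L_a$ we have $\varphi=g_al_a^{[1/2]}$, so the tangential derivative $\sum_i v_i\partial_i\varphi$ is also a multiple of $l_a^{[1/2]}$ there. Thus $(v\cdot G)\chi^{[2]}=0$ on $L_a$. Since $\chi$ does not vanish identically on $L_a$, we get $v\cdot G=0$ on $L_a$. This holds for all such $v$, so $G$ is a multiple of $l_a$ on $L_a$.

Applying Lemma 9 to these two vectors gives the following.

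**Proposition 10.** *We have $(r-1)/4\le e\le(r-1)/2$. If either inequality is an equality, the arrangement is binary.* ∎

**Proof of Theorem 2(2).** If $r$ is even, Proposition 8 shows that $4$ divides $r(r-1)/3$, and so $4\mid r$. Hence $n\not\equiv5\pmod8$.

Apart from $3$ and $9$, the remaining sizes below $25$ are $7$, $15$ and $19$. We apply Propositions 8 and 10 to each.

* If $n=7$, then $r=3$ and $e=1=(r-1)/2$. The arrangement is binary.
* If $n=15$, then $r=7$, $e\in\{2,3\}$ and $14\equiv14e\pmod4$. So $e=3=(r-1)/2$, and the arrangement is binary.
* If $n=19$, then $r=9$, $e\in\{2,3,4\}$ and $24\equiv18e\pmod4$. So $e=2=(r-1)/4$ or $e=4=(r-1)/2$. The arrangement would be binary, which is impossible because $20$ is not a power of $2$. ∎

The next criterion is the main step towards Theorem 3.

**Proposition 11.** *If all second partial derivatives of $P_1,P_2,P_3$ vanish, the arrangement is binary.*

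*Proof.* Let $H$ be the vector $G$ of (6) divided by the greatest common divisor of its entries. Then $\mathbf x\cdot H=0$. By Lemma 9 it suffices to show that $H$ is normal of degree at most $r$.

We work in the chart $x_3=1$; the other two charts are treated identically. Put
$$\Omega=H_1\,dx+H_2\,dy.$$
Since $H_3=xH_1+yH_2$, the polynomials $H_1$ and $H_2$ are coprime.

By (6) and $E^2$-bilinearity, $d(uv)$ is a rational multiple of $\Omega$ for all $u,v\in\mathcal E$. If $u,v\in\mathcal E$ are polynomials, coprimality gives
$$d(uv)=\eta\,\Omega\quad\text{with }\eta\in K[x,y]. \tag{7}$$

By hypothesis, $\langle F,P_i\rangle=\Delta P_i=0$ for all $i$. So Lemma 7 gives
$$F\in\mathcal E^\perp=\mathcal E .$$

Let $w\in L_a\setminus Z$ be a point of the chart, and choose $i$ with $P_i(w)\ne0$. At $w$, the form $d(FP_i)$ is a nonzero multiple of $dL_a$. By (7), so is $\Omega$. Using $\mathbf x\cdot H=0$ and $L_a(w)=0$ for the third coordinate, we find that $H(w)$ is a nonzero multiple of $l_a$.

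This holds in all three charts. Therefore $H$ is normal, and on $L_a$ we have $H=h_al_a$, where $h_a$ has no zeros outside $Z$.

Now let $p\in Z\cap L_a$, and work in a chart containing $p$. Choose $P_i,P_j$ that are local parameters at $p$. The coefficients of
$$d(P_iP_j)=P_i\,dP_j+P_j\,dP_i$$
generate $\mathfrak m_p$ in the local ring. By (7), the ideal $(H_1,H_2)$ contains $\mathfrak m_p$ there. Hence $h_a$ has at most a simple zero at $p$.

Since $|Z\cap L_a|=r$, we conclude that $\deg H=\deg h_a\le r$. ∎

## 4. Proofs of Theorems 3 and 1

**Proof of Theorem 3.** Choose the equations $L_a$ with coefficients in $\mathbb F_q$. We use the power sum
$$f=\sum_aL_a^{\,q-1},$$
a standard tool in finite geometry.

Suppose $L_a,L_b,L_c$ are concurrent. The restrictions of $L_b$ and $L_c$ to $L_a$ differ by a factor in $\mathbb F_q^*$, so their $(q-1)$-th powers are equal and cancel. Thus $f$ vanishes identically on every line, and $F\mid f$.

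The number of points of $\mathbb P^2(\mathbb F_q)$ lying on none of the lines is
$$q^2+q+1-t-n(q+1-r)=(q-r)^2+\frac{r(r-4)}3 .$$
This is positive if $r\ge5$. It is also positive if $r\le4$, because $q\ge8$. At a vector in $\mathbb F_q^3$ representing such a point, $f$ takes the value $n=1\in\mathbb F_q$. So $f\ne0$, and $n\le\deg f=q-1$.

Suppose now that $n=q-1$. Then $F=cf$ for a nonzero constant $c$. So $\partial_iF=c\sum_al_{ai}L_a^{q-2}$, and
$$P_i=\sum_a\sqrt{c\,l_{ai}}\;L_a\cdot\big(L_a^{\,q/4-1}\big)^2 .$$
Each summand is a linear form times a square, so its second partial derivatives vanish. By Proposition 11 the arrangement is binary. ∎

**Proof of Theorem 1.** Suppose that a triple arrangement of $n=2^k-1$ lines exists over $K$, with $k\ge4$. Since $n\equiv7\pmod8$, Theorem 2(1) gives $\operatorname{char}K=2$.

Suppose $K=\mathbb F_q$ is finite. Each line carries $r\ge7$ rational triple points, so $q+1\ge7$ and hence $q\ge8$. Theorem 3 now gives $q\ge2^k$, and it shows that the arrangement is binary if $q=2^k$.

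For the converse we use the cuspidal cubic, as in [R]. Let $\operatorname{char}K=2$ and $|K|\ge2^k$. Choose an $\mathbb F_2$-subspace $A\subset K$ of dimension $k$. The $2^k-1$ lines
$$L_a=ax_1+a^2x_2+a^4x_3\qquad(a\in A\setminus\{0\})$$
are distinct. Moore's determinant identity reads
$$\det\begin{pmatrix}a&a^2&a^4\\ b&b^2&b^4\\ c&c^2&c^4\end{pmatrix}=abc\,(a+b)(a+c)(b+c)(a+b+c).$$
So three distinct lines $L_a,L_b,L_c$ are concurrent exactly when $c=a+b$. Every intersection point is therefore a triple point. ∎
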